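\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\title{Monochromatic Sums and Associative Polynomials over $\mathbb{Q}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hindman's sums and products conjecture says that Folkman's theorem holds for addition and multiplication at the same time. We determine which associative polynomials can take the place of multiplication over the rationals. If $x\circ y$ is an associative polynomial involving both variables, then the pattern of all subset sums and all subset $\circ$-products of $n$ numbers is partition regular for every $n$ if and only if $0\circ 0=0$. In particular, $\{\sum_{i\in S}x_i,\ \prod_{i\in S}(1+x_i)-1\}$ is partition regular over $\Q$. The positive direction holds over every infinite field and in every dimension, for possibly noncommutative operations whose left multiplications are affine and generically invertible.
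\end{abstract}

\section{Introduction}

A pattern is \emph{partition regular} over a set if every finite coloring of the set contains a monochromatic copy of it. Schur's pattern $\{x,y,x+y\}$ is partition regular over $\N$, and by Folkman's theorem so is the pattern of all nonempty subset sums of $n$ numbers (see \cite{grs}). These facts use nothing about addition except associativity. For an associative operation $\circ$ and a nonempty set $S=\{i_1<\cdots<i_k\}$, write
$$x_S=x_{i_1}\circ\cdots\circ x_{i_k}.$$
Then in any finite coloring one can find $x_1,\dots,x_n$ with all the $x_S$ in one color.

It is much harder to make one sequence work for two operations. Hindman \cite{hindman} conjectured that this is possible for addition and multiplication. For $n=2$, Green and Sanders \cite{gs} proved this in large prime fields, Moreira \cite{moreira} obtained the subpattern $\{x,x+y,xy\}$ over $\N$, and Bowen and Sabok \cite{bs} obtained the whole pattern over $\Q$. Alweiss \cite{alweiss} then settled the rational case for all $n$, and a proof over $\N$ appears in a recent preprint of OpenAI \cite{openai}.

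Multiplication is only one member of a family of associative polynomials. Di Nasso \cite{dinasso} studied the Ramsey theory of this family and found infinite monochromatic patterns for its members, taken one at a time. The simplest of these patterns begins with $\{x,y,x+y+xy\}$. Thus Hindman's conjecture is one case of the following problem.

\begin{question}\label{q:main}
For which associative polynomials $\circ$ is the pattern $\{\sum_{i\in S}x_i,\ x_S\}$, where $S$ runs over the nonempty subsets of $[n]$, partition regular for every $n$?
\end{question}

Among quadratic operations, the theorems above cover only the multiples of $xy$. There are partial results for $x+y+xy$. Adding $1$ to every number turns $x+y$ and $x+y+xy$ into $x+y-1$ and $xy$, and Richter \cite{richter} proved that every subset of $\N$ of positive upper logarithmic density contains a pair $\{x+y-1,xy\}$ with $x,y\ge2$. Ku\'s \cite{kus} extended this to $\{x_1+\cdots+x_n-(n-1),\ x_1\cdots x_n\}$, with $x_1$ running over an infinite set and the other variables over arbitrarily large finite sets. Neither result puts the variables themselves in the set. To our knowledge, even the partition regularity of $\{x,y,x+y,x+y+xy\}$ over $\Q$ was unknown.

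We answer Question~\ref{q:main} over $\Q$.

\begin{theorem}\label{thm:main}
Let $x\circ y\in\Q[x,y]$ be an associative polynomial that involves both variables.
\begin{enumerate}[(a)]
\item If $0\circ0=0$, then for every $n$ and every finite coloring of $\Q$ there are distinct nonzero $x_1,\dots,x_n$ such that the numbers $\sum_{i\in S}x_i$ and $x_S$, for $\emptyset\ne S\subseteq[n]$, all have one color.
\item If $0\circ0\neq0$, then some coloring of $\Q$ with $12^3$ colors has no such configuration with $n=3$.
\end{enumerate}
\end{theorem}

Applying this to $x\circ y=(x+z)(y+z)-z$ and translating the coloring by $z$, we see that Hindman's pattern survives exactly one nontrivial shift.

\begin{corollary}\label{cor:shift}
Let $z\in\Q$. The pattern
$$\Big\{\sum_{i\in S}x_i-(|S|-1)z,\ \ \prod_{i\in S}x_i\ :\ \emptyset\neq S\subseteq[n]\Big\},$$
with $x_1,\dots,x_n$ distinct, is partition regular over $\Q$ for every $n$ if and only if $z\in\{0,1\}$.
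\end{corollary}

Part (a) is a special case of a theorem in any dimension. Let $K$ be an infinite field and $V=K^d$. An \emph{affine law} on $V$ is an associative polynomial operation of the form
$$x\circ y=A(x)y+c(x),$$
where the matrix $A(x)$ has determinant not identically zero. We do not assume that $\circ$ is commutative or distributive, and it may have any degree in $x$.

\begin{theorem}\label{thm:general}
Let $\circ$ be an affine law on $V$ with $0\circ0=0$. For $1\le k<n$, let $\cP_k$ be a finite set of polynomial maps $V^k\to V$ vanishing at the origin. Then for every finite coloring of $V$ there is a Zariski dense set of $(x_1,\dots,x_n)\in V^n$ for which all the elements
$$x_S\quad\text{and}\quad x_S+P(x_1,\dots,x_k)\qquad(\emptyset\ne S\subseteq[n],\ \ 1\le k<\min S,\ \ P\in\cP_k)$$
have one color. In particular, we can make all subset sums and all $x_S$ the same color.
\end{theorem}

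We use two ideas of Alweiss \cite{alweiss}. One is to first build a long sequence whose products keep their colors under certain additive perturbations, and only afterwards apply Ramsey theory to the products. The other is to build that sequence by repeated shifts and scalings obtained from polynomial recurrence, with each round prepared in advance for all the later ones. In \cite{alweiss} the shifts are Laurent monomials, so a weighted scaling of all the variables multiplies each of them by a power of one parameter. For $x+y+xy$ the shifts have denominators $1+x_i$. Scaling $x_i$ then produces a rational function of the parameter, to which polynomial recurrence does not apply. We instead cut the sequence in two, keep every denominator on one side, and scale only the other side. The cuts can be ordered so that no later round brings a scaled variable into a denominator. This removes the need for both homogeneity and commutativity.

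\section{Preliminaries}

Throughout, $K$ is an infinite field and ``open'' refers to the Zariski topology. Finitely many nonempty open subsets of $K^m$ have nonempty intersection. For $t\in(K^*)^N$ and $x\in V^N$ we put $t\cdot x=(t_1x_1,\dots,t_Nx_N)$. For sets of integers, $I<J$ means $\max I<\min J$.

We first recall the well-known description of associative polynomials.

\begin{lemma}\label{lem:assoc}
If $x\circ y\in\Q[x,y]$ is associative and involves both variables, then $x\circ y=\alpha+\beta(x+y)+\gamma xy$ with $(\beta,\gamma)\ne(0,0)$. In particular, $\circ$ is a commutative affine law on $\Q$.
\end{lemma}

\begin{proof}
Let $m\ge1$ be the degree of $x\circ y$ in $x$. Then $(x\circ y)\circ w$ has degree $m^2$ in $x$, while $x\circ(y\circ w)$ has degree at most $m$. Hence $m=1$. The same holds for the other variable, so $x\circ y=\alpha+\beta x+\beta'y+\gamma xy$. Comparing the coefficients of $xw$ in the associative law gives $\gamma\beta=\gamma\beta'$, which suffices if $\gamma\neq0$. If $\gamma=0$, the coefficients of $x$ and $w$ give $\beta^2=\beta$ and $\beta'^2=\beta'$, so $\beta=\beta'=1$.
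\end{proof}

We need two results from Ramsey theory. The first is the finite unions theorem (see \cite{grs}).

\begin{theorem}[Finite unions]\label{thm:fu}
For all $n,r$ there is an $N$ such that, whenever the nonempty subsets of $[N]$ are $r$-colored, there are nonempty sets $I_1<\cdots<I_n$ in $[N]$ for which all the unions $\bigcup_{i\in S}I_i$ with $\emptyset\ne S\subseteq[n]$ have one color.
\end{theorem}

The second is the polynomial Hales--Jewett theorem of Bergelson and Leibman \cite{bl}; see Walters \cite{walters} for the formulation in terms of words.

\begin{theorem}[Polynomial Hales--Jewett]\label{thm:phj}
For every finite alphabet $\Sigma$ and all $D,r$ there is an $m$ with the following property. Suppose the functions
$$\omega:[m]\cup[m]^2\cup\cdots\cup[m]^D\to\Sigma$$
are $r$-colored. Then there are such a function $\omega$ and a nonempty $\Gamma\subseteq[m]$ for which the functions $\omega_\sigma$, $\sigma\in\Sigma$, have one color. Here $\omega_\sigma$ equals $\sigma$ on $\Gamma\cup\Gamma^2\cup\cdots\cup\Gamma^D$ and equals $\omega$ elsewhere.
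\end{theorem}

We use it through the following form of the polynomial van der Waerden theorem. The point is that $\Lambda$ and $W$ depend on neither the coloring nor the vectors.

\begin{lemma}\label{lem:vdw}
For every finite set $\cQ$ and all $D,r$ there are finite sets $\Lambda\subseteq K^*$ and $W\subseteq K^{\cQ\times[D]}$ with the following property. Let $\psi$ be an $r$-coloring of $V$, let $y\in V$, and let $v_{Q,k}\in V$ for $Q\in\cQ$ and $k\in[D]$. Then there are $\lambda\in\Lambda$ and $w\in W$ such that $\tilde y=y+\sum_{Q,k}w_{Q,k}v_{Q,k}$ satisfies
$$\psi\Big(\tilde y+\sum_{k=1}^D\lambda^kv_{Q,k}\Big)=\psi(\tilde y)\qquad\text{for all }Q\in\cQ.$$
If $K=\Q$, we may take $\lambda$ to be a positive integer and the $w_{Q,k}$ to be nonnegative integers.
\end{lemma}

\begin{proof}
Let $\Sigma=\cQ\cup\{*\}$, put $v_{*,k}=0$, and take $m$ from Theorem~\ref{thm:phj}. Since $K$ is infinite, we can fix $e_1,\dots,e_m\in K$ with no vanishing nonempty subset sum; for $K=\Q$ take every $e_i=1$. Give $\omega$ the color under $\psi$ of
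$$v(\omega)=y+\sum_{k=1}^D\ \sum_{(i_1,\dots,i_k)\in[m]^k}e_{i_1}\cdots e_{i_k}\,v_{\omega(i_1,\dots,i_k),k}.$$
Take $\omega$ and $\Gamma$ from Theorem~\ref{thm:phj}, and put $\tilde y=v(\omega_*)$ and $\lambda=\sum_{i\in\Gamma}e_i$. Then $v(\omega_Q)=\tilde y+\sum_k\lambda^kv_{Q,k}$. The number $\lambda$ and the coefficients $w_{Q,k}$ are determined by $(\omega,\Gamma)$, for which there are finitely many choices.
\end{proof}

\section{A three-variable case of the main lemma}

The order of the rounds is easiest to see with three variables and $x\circ y=x+y+xy$. Nothing in the later sections depends on this one.

\begin{proposition}
For every $r$-coloring $\chi$ of $\Q$ there are positive $a,b,c\in\Q$ such that:
\begin{enumerate}
\item $\chi(b+c)=\chi(b)$.
\item $\chi(a+c)=\chi(a)$ and $\chi((b\circ a)+c)=\chi(b\circ a)$.
\item $\chi(a+b)=\chi(a+b+c)=\chi(a+(c\circ b))=\chi(a)$.
\end{enumerate}
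\end{proposition}

\begin{proof}
There will be one round for each condition. We carry them out in the order listed, but describe them backwards.

In the last round we apply Lemma~\ref{lem:vdw} with $y=a$ and $D=2$ to the homogeneous parts of $b$, $b+c$ and $b+c+bc$. It gives an $M=M(r)$ such that, whatever $a,b,c$ are, the third condition holds at one of the triples
\begin{equation}\label{eq:triples}
(a+u_1b+u_2c+u_3bc,\ \lambda b,\ \lambda c),\qquad \lambda\in[M],\quad u_1,u_2,u_3\in\{0,\dots,M\}.
\end{equation}

The middle round must therefore secure the second condition at all of these triples. We leave $b$ fixed and color $v\in\Q$ by
$$\psi(v)=\Big(\chi(v+u_1b),\ \chi\big((\lambda b)\circ(v+u_1b)\big)\Big)_{\lambda,u_1}.$$
Since $((\lambda b)\circ v)+\lambda c=(\lambda b)\circ\big(v+\frac{\lambda c}{1+\lambda b}\big)$, it is enough to have
$$\psi\big(a+(u_2+u_3b+\varepsilon)c\big)=\psi(a)\qquad\text{for all }u_2,u_3,\lambda\text{ and all }\varepsilon\in\Big\{0,\ \lambda,\ \frac{\lambda}{1+\lambda b}\Big\}.$$
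These perturbations are linear in $c$, and their number and the number of colors of $\psi$ are bounded in terms of $r$. So Lemma~\ref{lem:vdw} with $D=1$ achieves this after we increase $a$ and replace $c$ by $\mu c$, for some $\mu\in[M']$ with $M'=M'(r)$.

The first round must then secure $\chi(\lambda b+\lambda\mu c)=\chi(\lambda b)$ for all $\lambda\in[M]$ and $\mu\in[M']$. Van der Waerden's theorem for the coloring $v\mapsto(\chi(\lambda v))_{\lambda\in[M]}$ gives positive integers $b,c$ with this property. We start from these and $a=1$.
\end{proof}

The denominator $1+\lambda b$ appears only in the middle round, where $b$ is not scaled. Had we exchanged the last two rounds, the round that scales $b$ would have had to anticipate shifts with this denominator.

\section{Statement and proof of the main lemma}

Fix an affine law $\circ$ on $V$ and an $r$-coloring $\chi$ of $V$. For $1\le j<N$, let $\cP'_j$ be a finite set of polynomial maps $V^j\to V$ vanishing at the origin. Call $x\in V^N$ \emph{stable} if
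\begin{equation}\label{eq:stable}
\chi\big(x_I+P(x_1,\dots,x_j)\big)=\chi(x_I)\qquad\text{whenever }P\in\cP'_j\text{ and }\emptyset\ne I\subseteq\{j+1,\dots,N\}.
\end{equation}
We call $j$ the \emph{cut} of this condition.

\begin{proposition}\label{prop:main}
For every finite $\cT\subseteq(K^*)^N$ and every nonempty open $U\subseteq V^N$, there is an $x\in U$ such that $t\cdot x$ is stable for all $t\in\cT$.
\end{proposition}

We will add one variable at a time. Put $\ell=N-1$, and write points of $V^N$ as $(x,y)$ with $x\in V^\ell$ and $y\in V$. For $1\le j\le\ell$, let $\cR_j$ be the set of rational maps from $V^\ell$ to $V$ that are polynomial in $x_1,\dots,x_j$, with coefficients that are rational functions of $x_{j+1},\dots,x_\ell$. Thus
\begin{equation}\label{eq:nested}
\cR_1\supseteq\cR_2\supseteq\cdots\supseteq\cR_\ell.
\end{equation}

\begin{definition}
A \emph{$j$-move} is a map $(x,y)\mapsto(t\cdot x,\ y+R(x))$ with $t\in(K^*)^\ell$ and $R\in\cR_j$.

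A \emph{$j$-test} is a pair $(\varphi,P)$. Here $P$ is a $V$-valued polynomial in $x_1,\dots,x_j$ vanishing at the origin, and $\varphi_x(y)=L(x)y+b(x)$, where the matrix $L$ and the vector $b$ are rational functions of $x_{j+1},\dots,x_\ell$ only, and $\det L\not\equiv0$. A point $(x,y)$ \emph{passes} the test if $\varphi_x$ is defined and
$$\chi\big(\varphi_x(y)+P(x)\big)=\chi\big(\varphi_x(y)\big).$$
\end{definition}

A composition of $j$-moves is a $j$-move. By \eqref{eq:nested}, every $(j+1)$-move is also a $j$-move. This is why the rounds are carried out in increasing order of their cuts.

\begin{lemma}\label{lem:moves}
For $1\le j\le\ell$, let $\cC_j$ be a finite set of $j$-tests. Then for each $j$ there are a finite set $\cH_j$ of $j$-moves and a nonempty open set $\Omega_j\subseteq V^\ell$, over which these moves are defined, with the following property. For all $x\in\Omega_j$ and $y\in V$, there is an $h\in\cH_j$ such that $h(x,y)$ passes every test in $\cC_j\cup\cdots\cup\cC_\ell$.
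\end{lemma}

\begin{proof}
We use downward induction on $j$, starting from $\cH_{\ell+1}=\{\mathrm{id}\}$ and $\Omega_{\ell+1}=V^\ell$. Suppose $\cH_{j+1}$ and $\Omega_{j+1}$ have been found. We may assume that $\cC_j$ is nonempty. Write $x=(x',x'')$ with $x'=(x_1,\dots,x_j)$. We look for a $j$-move after which the tests in $\cC_j$ are passed no matter which member of $\cH_{j+1}$ is applied next.

Consider a move $h(x,y)=(t\cdot x,y+R(x))$ in $\cH_{j+1}$ and a test $(\varphi,P)\in\cC_j$ with linear part $L$. Since $R\in\cR_j$, we may set $x'=0$ in $R$. Define
$$\theta_{x''}(v)=\varphi_{t\cdot x}\big(v+R(0,x'')\big),\qquad Q^-(x)=R(x)-R(0,x''),\qquad Q^+(x)=Q^-(x)+L(t\cdot x)^{-1}P(t\cdot x).$$
As the notation indicates, $\theta_{x''}$ does not depend on $x'$. The point $h(x,y)$ passes the test exactly when
\begin{equation}\label{eq:pass}
\chi\big(\theta_{x''}(y+Q^+(x))\big)=\chi\big(\theta_{x''}(y+Q^-(x))\big).
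\end{equation}
Because $L$ depends only on $x''$, both $Q^+$ and $Q^-$ belong to $\cR_j$. Both vanish when $x'=0$.

Let $\Theta$ and $\cQ$ be the finite sets of all the $\theta$ and all the $Q^\pm$ obtained in this way, as the move and the test vary. For a suitable $D$, each $Q\in\cQ$ can be written as $Q=Q_1+\cdots+Q_D$, where $Q_k\in\cR_j$ is homogeneous of degree $k$ in $x'$. Hence
\begin{equation}\label{eq:homog}
Q(\lambda x',x'')=\sum_{k=1}^D\lambda^kQ_k(x).
\end{equation}
Take $\Lambda$ and $W$ from Lemma~\ref{lem:vdw} for $\cQ$, $D$ and $r^{|\Theta|}$ colors. For $\lambda\in\Lambda$ and $w\in W$, define the $j$-move
$$g_{\lambda,w}(x',x'',y)=\Big(\lambda x',\ x'',\ y+\sum_{Q,k}w_{Q,k}Q_k(x)\Big).$$
Let $\cH_j$ consist of the maps obtained by applying some $g_{\lambda,w}$ and then some $h\in\cH_{j+1}$. It is a finite set of $j$-moves. Only finitely many rational functions of $x''$ have occurred above, as coefficients of the maps $R$, $Q$, $\varphi_{t\cdot x}$ and $L(t\cdot x)^{-1}$. Let $\Omega_j$ be the set of $x$ at which all of them are defined and for which $(\lambda x',x'')\in\Omega_{j+1}$ for every $\lambda\in\Lambda$. This set is open and nonempty.

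Now let $x\in\Omega_j$ and $y\in V$. Apply Lemma~\ref{lem:vdw} to the coloring
$$\psi(v)=\big(\chi(\theta_{x''}(v))\big)_{\theta\in\Theta}$$
and the vectors $v_{Q,k}=Q_k(x)$. With the resulting $\lambda$ and $w$, put $(\tilde x,\tilde y)=g_{\lambda,w}(x,y)$. By \eqref{eq:homog},
$$\psi\big(\tilde y+Q(\tilde x)\big)=\psi(\tilde y)\qquad\text{for all }Q\in\cQ.$$
Since $\tilde x''=x''$, every instance of \eqref{eq:pass} holds at $(\tilde x,\tilde y)$. So $h(\tilde x,\tilde y)$ passes all the tests in $\cC_j$ for every $h\in\cH_{j+1}$. Finally, $\tilde x\in\Omega_{j+1}$, so for at least one such $h$ it also passes all the tests in $\cC_{j+1}\cup\cdots\cup\cC_\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We use induction on $N$. For $N=1$ there are no conditions. Let $N\ge2$, and write each $t\in\cT$ as $(\bar t,t_N)$ with $\bar t\in(K^*)^\ell$.

Consider a condition \eqref{eq:stable} for the point $t\cdot(x,y)$, with cut $j$ and with $N\in I$. Write $I=\{i_1<\cdots<i_k<N\}$, where $k$ may be $0$. The condition says that $(x,y)$ passes the test given by the polynomial $P(t_1x_1,\dots,t_jx_j)$ and the map
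$$\varphi_x(y)=(t_{i_1}x_{i_1})\circ\cdots\circ(t_{i_k}x_{i_k})\circ(t_Ny).$$
This is a $j$-test: all the $i_s$ exceed $j$, and the linear part $t_NA(t_{i_1}x_{i_1})\cdots A(t_{i_k}x_{i_k})$ has determinant not identically zero. Let $\cC_j$ be the set of all these tests with cut $j$, and take $\cH=\cH_1$ and $\Omega=\Omega_1$ from Lemma~\ref{lem:moves}. For $h\in\cH$, let $t_h\in(K^*)^\ell$ be the scaling that $h$ applies to $x$.

Each $h\in\cH$ maps $\Omega\times V$ bijectively onto the open set $(t_h\cdot\Omega)\times V$, which meets $U$. Hence
$$U'=\{(x,y)\in\Omega\times V:\ h(x,y)\in U\text{ for all }h\in\cH\}$$
is open and nonempty. Fix a $y$ for which the open set $\{x:(x,y)\in U'\}$ is nonempty. By the induction hypothesis, this set contains an $x$ such that $\bar t\cdot(t_h\cdot x)$ is stable, with respect to $\cP'_1,\dots,\cP'_{\ell-1}$, for all $t\in\cT$ and $h\in\cH$.

By Lemma~\ref{lem:moves}, there is an $h\in\cH$ such that $h(x,y)$ passes all the tests. This point lies in $U$. For each $t\in\cT$, the point $t\cdot h(x,y)$ satisfies the conditions \eqref{eq:stable} with $N\in I$ because of the tests, and those with $N\notin I$ by the choice of $x$.
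\end{proof}

\section{Proof of main results}

The first three steps prove Theorem~\ref{thm:general}. By Lemma~\ref{lem:assoc}, this gives Theorem~\ref{thm:main}(a), since being distinct and nonzero is a nonempty open condition. The fourth step proves Theorem~\ref{thm:main}(b).

\vspace{1em}
\noindent\textbf{Step I:} Let $\chi$ be an $r$-coloring of $V$, and let $U_0\subseteq V^n$ be open and nonempty. We must find a configuration in $U_0$. Take $N$ from Theorem~\ref{thm:fu}. By a \emph{block sequence} we mean a sequence of nonempty sets $I_1<\cdots<I_n$ in $[N]$.

For each block sequence, each $k<n$ and each $P\in\cP_k$, let $j=\max I_k$ and put the polynomial map
$$(x_1,\dots,x_j)\mapsto P(x_{I_1},\dots,x_{I_k})$$
into $\cP'_j$. It vanishes at the origin because $0\circ0=0$. This is the only use of that hypothesis.

\vspace{1em}
\noindent\textbf{Step II:} For each block sequence, the polynomial map $x\mapsto(x_{I_1},\dots,x_{I_n})$ from $V^N$ to $V^n$ is onto. Indeed, we can give all but the last variable of each block a value at which $A$ is invertible, and then solve for the last variable. So the preimage of $U_0$ is open and nonempty. Let $U$ be the intersection of these preimages over all block sequences. By Proposition~\ref{prop:main} with $\cT=\{(1,\dots,1)\}$, there is a stable $x\in U$.

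\vspace{1em}
\noindent\textbf{Step III:} Color each nonempty $I\subseteq[N]$ by $\chi(x_I)$. Theorem~\ref{thm:fu} gives a block sequence all of whose unions have one color, say red. Put $X_i=x_{I_i}$, so that $(X_1,\dots,X_n)\in U_0$.

Let $S\subseteq[n]$ be nonempty and let $I=\bigcup_{i\in S}I_i$. By associativity $X_S=x_I$, so $X_S$ is red. If $k<\min S$ and $P\in\cP_k$, then every element of $I$ exceeds $\max I_k$, so stability shows that $X_S+P(X_1,\dots,X_k)$ is red too. To obtain the subset sums, include in $\cP_k$ all the sums of subsets of the first $k$ variables, and take $S=\{k+1\}$. This proves Theorem~\ref{thm:general}.

\vspace{1em}
\noindent\textbf{Step IV:} Suppose now that $x\circ y=\alpha+\beta(x+y)+\gamma xy$ with $\alpha=0\circ0\ne0$. Put
$$f(v)=\frac{v}{2\alpha},\qquad g(v)=\frac{\beta v}{2\alpha},\qquad q(v)=\frac{\gamma v^2}{4\alpha}.$$
Divide $[0,1)$ into $12$ equal half-open intervals, and color $v\in\Q$ by the intervals containing the fractional parts of $f(v)$, $g(v)$ and $q(v)$. For all $x,y,w$ we have the identity
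\begin{align*}
\frac12={}&\big[f(x\circ y)-f(x)\big]+\big[f(x+y)-f(y)\big]-\big[g(x+y)-g(x)\big]-\big[g(x+y)-g(y)\big]\\
&-\big[q(x+y+w)-q(x+w)\big]+\big[q(y+w)-q(w)\big].
\end{align*}
To check it, note that the terms in $f$, $g$ and $q$ add up to $\frac{x\circ y}{2\alpha}$, $-\frac{\beta(x+y)}{2\alpha}$ and $-\frac{\gamma xy}{2\alpha}$ respectively. If $x\circ y$ and all subset sums of $x,y,w$ had one color, each of the six brackets would be at distance less than $1/12$ from an integer. Then $1/2$ would be at distance less than $1/2$ from an integer, which is false. This proves Theorem~\ref{thm:main}(b). \qed

\section{Discussions and open problems}

Theorem~\ref{thm:general} has several noncommutative instances. If $E$ is an idempotent $m\times m$ matrix, then $X\circ Y=(X+E)(Y+E)-E$ is an affine law with $0\circ0=0$. Taking $E$ to be the identity $\mathbf{1}$, we find that every finite coloring of $\mathrm{GL}_m(\Q)$ with $m\ge2$ has noncommuting $X,Y$ for which $\{X,Y,XY,X+Y-\mathbf{1}\}$ is monochromatic. For a law of higher degree, let $V=sK[s]/(s^{d+1})$, and let the product of $f$ and $g$ be the composite $g(f(s))$. This is linear in $g$ and has degree $d$ in $f$. The theorem gives truncated power series whose subset sums and ordered composites all have one color.

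There is also a version for finite fields.

\begin{corollary}
For all $n,r$, every $r$-coloring of a sufficiently large finite field admits distinct nonzero $x_1,\dots,x_n$ such that the elements $\sum_{i\in S}x_i$ and $\prod_{i\in S}(1+x_i)-1$, for $\emptyset\neq S\subseteq[n]$, all have one color.
\end{corollary}

\begin{proof}
The existence of such a configuration is a first-order property of an $r$-colored field. An ultraproduct of larger and larger counterexamples would be an infinite field contradicting Theorem~\ref{thm:general}.
\end{proof}

Our shifts divide by numbers of the form $1+x_i$, so the proof does not give integer solutions. In view of \cite{openai} and \cite{richter}, we expect that they exist.

\begin{conjecture}
For every $n$, the pattern $\{\sum_{i\in S}x_i,\ \prod_{i\in S}(1+x_i)-1\}$ is partition regular over $\N$.
\end{conjecture}

The identity in Step IV needs a third variable, so our classification does not decide whether the two-variable pattern can survive when the longer ones fail.

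\begin{question}
Is $\{x,y,x+y-z,xy\}$ partition regular over $\Q$ for some rational $z\notin\{0,1\}$?
\end{question}

Finally, one can look beyond pairs consisting of addition and an affine law. The proof of Lemma~\ref{lem:moves} relies on the fact that an affine map conjugates translations to translations, so that all the shifts of $y$ commute. This breaks down in both of the following cases. The first pairs two quadratic laws, and the second pairs addition with a rational law.

\begin{question}
Are the patterns $\{x,y,xy,x+y+xy\}$ and $\{x,y,x+y,\frac{xy}{x+y}\}$ partition regular over the positive rationals?
\end{question}

\end{document}
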